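\documentclass[preprint,11pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Weighing WIMPs in space-based gravitational wave experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex singlet extension of the standard model with CP symmetry is known to accommodate both a thermal dark matter particle and an observable gravitational wave (GW) background. We show that in the secluded sector of this model the background measures the dark matter mass. At one loop, and without assuming scale invariance, every weakly coupled singlet transition of strength $\alpha\geq10$ obeys $14.1\leq m_\chi/T_v\leq16.7$, where $T_v$ is the temperature at which vacuum domination begins. The GW peak then fixes $m_\chi$ to $\pm13\%$, up to the normalization of the spectral template. We construct such transitions in closed form for all masses between 0.5 and 2~TeV, using a small bare dark matter mass to end the supercooling. They have the observed relic abundance, nucleon cross sections of $10^{-52}$--$10^{-49}~{\rm cm}^2$, and LISA signal-to-noise ratios from about 30 to 200.
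\end{abstract}

\maketitle

{\it Introduction --}
Thermal freeze-out of a weakly interacting massive particle (WIMP) explains the dark matter (DM) abundance $h^2\Omega_{\rm DM}\simeq0.12$~\cite{Planck} with few assumptions. Direct searches have so far set only upper limits on elastic scattering~\cite{LZ}, and for TeV masses they will meet the neutrino fog at cross sections of order $10^{-48}~{\rm cm}^2$~\cite{OHare}. A secluded WIMP, which annihilates into a mediator feebly coupled to the Standard Model (SM)~\cite{PRV}, can lie far below this level.

A first-order phase transition offers another handle. Its gravitational waves (GWs) need no sizable coupling to the SM, and at weak-scale temperatures they fall in the band of LISA~\cite{LISA}. The question is how much such a signal would say about the WIMP.

Lu, Chiang and Huang~\cite{LCH} studied the complex singlet model with CP symmetry~\cite{CHL,Alanne}. They found three numerical points with a TeV WIMP and a detectable electroweak transition, but no relation between the spectrum and the WIMP mass. Coexistence has since been shown in a larger model with much smaller nucleon cross sections~\cite{scoto}. Bringmann {\it et al.}~\cite{Bringmann} found by scanning a $U(1)'$ model that the relic abundance places the peak in the mHz range. Sharper relations hold in scale-invariant models, where all mass terms are omitted by assumption~\cite{Baldes,KangZhu,Ghorbani,XieZhan}. The closest to ours is that of Kang and Zhu~\cite{KangZhu}, in which a scalar WIMP drives the transition radiatively. There the singlet also generates the Higgs mass, and direct detection pushes the WIMP above about 1.5~TeV outside a narrow cancellation region.

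In this work we keep the model of Ref.~\cite{LCH} and consider a transition in the singlet direction. We first show that strong supercooling by itself ties the released energy to the WIMP mass, with the singlet mass and quartic left free. We then exhibit a continuous family of such transitions at the couplings required by freeze-out. Its members are louder than the points of Ref.~\cite{LCH} and scatter on nuclei 150 to $3\times10^4$ times more weakly than the most elusive of them. The construction uses the Boltzmann suppression of the thermal barrier. Related low-temperature transitions were studied for supersymmetric pseudomoduli~\cite{Craig}, and exits from supercooling through mass or cubic terms of the tunneling field were classified in Ref.~\cite{Levi}. To our knowledge, the two-sided mass bound and the closed-form family are new. All numbers below are evaluated directly from the displayed formulas.

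{\it The model and phase transition --}
We write $S=(s+i\chi)/\sqrt2$, so that $S\to S^*$ stabilizes $\chi$. In the potential of Ref.~\cite{LCH} we drop the cubic terms and, as done there, the $|H|^2\chi^2$ portal. The singlet terms are
\begin{equation}
V=-\frac{\mu_s^2}{2}s^2+\frac{M_0^2}{2}\chi^2+\frac{\lambda_s}{4}s^4+\frac{\lambda_\chi}{4}\chi^4+\frac{\lambda_a}{2}s^2\chi^2+\frac{\kappa_s}{2}|H|^2s^2+a_1^3s~.
\end{equation}
By the secluded sector we mean that $\kappa_s$ and $a_1$ are too small to affect the transition $s=0\to v_s$. Their only roles are to let $s$ decay and to remove domain walls. The electroweak transition remains a crossover.

The field-dependent WIMP mass is $M^2(s)=M_0^2(1+u)$, with $u=\lambda_as^2/M_0^2$. Absorbing the $s^2$ and $s^4$ terms of its Coleman-Weinberg potential~\cite{CW} into renormalized parameters $m_0^2$ and $\eta$, of either sign, we obtain
\begin{equation}
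V_0=\frac{m_0^2}{2}s^2-\frac{\eta}{4}s^4+\frac{M_0^4}{64\pi^2}\Phi(u)~,\qquad
\Phi=(1+u)^2\ln(1+u)-u-\frac32u^2~.
\end{equation}
Since $\Phi'''=2/(1+u)$, we have $0\leq\Phi\leq u^3/3$. Let $y$ be the value of $u$ in the true vacuum, so that $m_\chi^2=M_0^2(1+y)$, and define
\begin{equation}
q(y)=\frac{1+y}{y}\ln(1+y)-1~,\qquad d(y)=y+\frac{y^2}{2}-(1+y)\ln(1+y)~.
\end{equation}
These satisfy $\Phi'(y)=2yq$ and $d=qy^2-\Phi(y)$. The condition $V_0'(v_s)=0$ then gives the quartic coupling, the vacuum energy $\Delta V=-V_0(v_s)$, and the mediator mass:
\begin{align}
\eta&=\eta_0+\frac{m_0^2}{v_s^2}~,&\eta_0&=\frac{\lambda_a^2\,q}{16\pi^2}~,\label{eq:eta}\\
\Delta V&=\Delta V_0-\frac{m_0^2v_s^2}{4}~,&\Delta V_0&=\frac{M_0^4\,d}{64\pi^2}=\frac{m_\chi^4\,D}{128\pi^2}\leq\frac{\eta_0v_s^4}{4}~,\label{eq:DV}\\
m_s^2&=\frac{\lambda_aM_0^2}{8\pi^2}\left[y-\ln(1+y)\right]-2m_0^2~.\label{eq:ms}
\end{align}
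Here $D=2d/(1+y)^2$ increases from 0 to 1 with $y$.

At finite temperature we use
\begin{equation}\label{eq:Veff}
V_{\rm eff}=V_0+F(M^2(s),T)-F(M_0^2,T)-\frac{\eta}{8}T^2s^2~,\qquad
F=-\frac{M^2T^2}{2\pi^2}\sum_{n\geq1}\frac{K_2(nM/T)}{n^2}~.
\end{equation}
The WIMP free energy $F$ is not expanded at high temperature. The last term is the thermal loop of $s$ near the origin, which competes with $F$ once $T<M_0$. With $x=M_0/T$, the mass of $s$ at the origin obeys
\begin{equation}\label{eq:mu}
\mu^2(T)=m_0^2+\left[\lambda_aG(x)-\frac\eta4\right]T^2~,\qquad
\frac{d\mu^2}{dT^2}=\lambda_aJ(x)-\frac\eta4~,
\end{equation}
where
\begin{equation}
G(x)=\frac{x}{2\pi^2}\sum_n\frac{K_1(nx)}{n}~,\qquad J(x)=\frac{x^2}{4\pi^2}\sum_nK_2(nx)~.
\end{equation}
Both functions decrease from $1/12$ to zero, and $x^2G<0.061$. We also need that $F$ increases with $M^2$, and that $\partial^2F/\partial(M^2)^2=-\sum_nK_0(nM/T)/(8\pi^2)$ is negative and increasing. All bounds below refer to the potential~\eqref{eq:Veff}. The omitted two-loop terms are of relative order $\lambda_aq/(4\pi^2)$, about 5\% or less in our examples.

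{\it Nucleation temperature --}
The nucleation rate is proportional to $e^{-B}$ with $B=S_3/T$. The least bounce action has the variational form~\cite{CGM}
\begin{equation}\label{eq:var}
S_3=\min_{\mathcal U<0}\frac{\mathcal K^{3/2}}{\sqrt{-54\,\mathcal U}}~,\qquad
\mathcal K=\int d^3r\,(\nabla s)^2~,\quad\mathcal U=\int d^3r\,V_{\rm eff}~,
\end{equation}
so raising the potential cannot lower it. For the potential $\mu^2s^2/2-\eta s^4/4$, the bounce has $s(0)=4.34\,\mu/\sqrt\eta$ and~\cite{BP}
\begin{equation}\label{eq:B0}
B_0=\frac{I\mu}{\eta T}~,\qquad I=18.90~.
\end{equation}
Its action $S_0=B_0T$ satisfies $\mathcal K=3S_0$, $\mathcal U=-S_0/2$ and $\int d^3r\,\eta s^4/4=S_0$.

For $|m_0^2|\ll\eta_0v_s^2$, the error made by using $B_0$ for the full potential can be bounded on both sides. From below, $\Phi\geq0$ and $F$ exceeds its second-order Taylor polynomial in $M^2$, which amounts to enlarging $\eta$. From above, $\Phi\leq u^3/3$ and $F$ lies under its tangent, and we insert the quartic bounce in Eq.~\eqref{eq:var}. This yields
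\begin{equation}\label{eq:bracket}
\frac{B_0}{1+\epsilon_1}\leq B\leq\frac{B_0}{\sqrt{1-2\epsilon_2}}~,\qquad
\epsilon_1=\frac4q\sum_nK_0(nx)~,\quad\epsilon_2=\frac{\lambda_as(0)^2}{3qM_0^2}~.
\end{equation}
At the transition, both $\epsilon_i$ will be below 0.5\% for $m_\chi\leq1$~TeV and below 5\% at 2~TeV. Quantum tunneling, with action of order $8\pi^2/(3\eta)>10^3$, is negligible.

The transition occurs at the temperature $T_*$ where $B$ falls to a value $B_*$. Its inverse duration is $b\equiv\beta/H_*=T\,dB/dT$. From Eqs.~\eqref{eq:mu} and~\eqref{eq:B0}, $b=B_*[(\lambda_aJ-\eta/4)T^2/\mu^2-1]$. These two conditions can be inverted:
\begin{align}
\lambda_aJ(x_*)&=\frac\eta4+\left(1+\frac{b}{B_*}\right)\left(\frac{B_*\eta}{I}\right)^2~,\label{eq:xstar}\\
\frac{m_0^2}{T_*^2}&=\frac\eta4+\left(\frac{B_*\eta}{I}\right)^2-\lambda_aG(x_*)~.\label{eq:m0}
\end{align}
Given $m_\chi$, $M_0$, $\lambda_a$ and a desired $b$, the first equation has at most one root $x_*=M_0/T_*$, and the second gives the mass parameter that realizes it. Because $\eta\propto\lambda_a^2$, the root exists for all sufficiently small $\lambda_a$ and grows only logarithmically as $\lambda_a$ decreases. Weak coupling is therefore no obstacle to a slow transition.

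This is what the bare mass $M_0$ achieves. For $M_0=0$ and a tachyonic $m_0^2$, the cubic-dominated action of Ref.~\cite{Levi} gives instead the estimate $b\simeq3B_*(1.2/\lambda_a-1)$, which exceeds 2000 at $\lambda_a=0.16$.

In our examples the percolation condition $8\pi\Gamma\simeq\beta^4$, with $\Gamma=\Lambda^4(B/2\pi)^{3/2}e^{-B}$ and $\mu\leq\Lambda\leq T$, gives $B_*$ between 105 and 130. We adopt $B_*=120$. A different choice only shifts $x_*$ and $m_0^2$.

{\it Gravitational waves --}
We fix $g_*=100$, so that $\rho_{\rm rad}=32.9\,T^4$, and define
\begin{equation}
\Delta V=32.9\,T_v^4~,\qquad\alpha=\frac{T_v^4}{T_*^4}~,\qquad T_{\rm reh}=T_v\left(1+\frac1\alpha\right)^{1/4}.
\end{equation}
According to Eq.~\eqref{eq:DV}, $\Delta V$ is in general unrelated to $m_\chi$, since $m_0^2$ is free and $D$ can be arbitrarily small. We now show that a strong transition removes both freedoms. We assume
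\begin{equation}\label{eq:hyp}
0.1\leq\lambda_a\leq0.6~,\qquad M_0\geq0.01\,m_\chi~,\qquad|\eta|\leq1~,
\end{equation}
and that the origin decays thermally with $B_*\leq140$, $b>0$ and $\alpha\geq1$. Then $q<8.22$ and $\eta_0<0.02$. The argument does not use the approximation $B\simeq B_0$. Throughout it, $T=T_*$.

First we bound $m_0^2$. Suppose that it is negative. Equations~\eqref{eq:eta} and~\eqref{eq:DV} give $\Delta V\leq(2\eta_0-\eta)v_s^4/4\leq0.26\,v_s^4$, so $\alpha\geq1$ implies $T^2<0.09\,v_s^2$. Metastability of the origin requires
\begin{equation}
\mu^2=m_0^2\left(1-\frac{T^2}{4v_s^2}\right)+\left(\lambda_aG-\frac{\eta_0}{4}\right)T^2\geq0~,
\end{equation}
and hence
\begin{equation}\label{eq:neg}
-m_0^2\leq1.03\,\lambda_aG(x)\,T^2<\frac{\lambda_aT^2}{11}~.
\end{equation}
Suppose instead that $m_0^2>0$. From $\Delta V>0$ and $d\leq y^2/2$ we get $m_0^2/v_s^2<\lambda_a^2/(32\pi^2)$, so that $0<\eta<0.056\,\lambda_a^2$. Dropping the nonnegative WIMP terms gives $V_{\rm eff}\geq(m_0^2-\eta T^2/4)s^2/2-\eta s^4/4$. Equations~\eqref{eq:var} and~\eqref{eq:B0} then require
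\begin{equation}
m_0^2\leq\left[\frac\eta4+\left(\frac{140\,\eta}{I}\right)^2\right]T^2<0.05\,\lambda_aT^2~.
\end{equation}
As $\lambda_av_s^2<m_\chi^2$, in both cases
\begin{equation}\label{eq:close}
|\Delta V-\Delta V_0|<\frac{m_\chi^2T^2}{44}~.
\end{equation}

Next we bound $y$ from below. Suppose that $y\leq11$, so that $q<1.72$. By Eq.~\eqref{eq:neg}, the $m_0^2$ term adds at most $1.03\,yx^2G/(4\times32.9)<0.006$ to $\alpha$. Together with $\alpha\geq1$ and $\Delta V_0\leq\eta_0v_s^4/4$, this gives
\begin{equation}\label{eq:amax}
\eta>0.99\,\eta_0~,\qquad\alpha<\frac{d(y)\,x^4}{2.078\times10^4}+0.006~.
\end{equation}
A large $\alpha$ would thus need a large $x$. However, $b>0$ requires $dS_3/dT>0$. Stationarity of the bounce and the monotonicity of $J$ give
\begin{equation}
\frac{dS_3}{dT}=\int d^3r\,\frac{\partial V_{\rm eff}}{\partial T}\leq T\left[\lambda_aJ(x)-\frac\eta4\right]\int d^3r\,s^2~.
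\end{equation}
Therefore $J(x)>0.99\,\lambda_aq/(64\pi^2)>1.56\times10^{-4}q$. Physically, once the WIMPs have left the plasma, further cooling no longer lowers the barrier. We have $J(8)<3.01\times10^{-4}$, and $-d\ln J/dx\geq K_1(x)/K_2(x)>5/6$ for $x\geq8$. It follows that
\begin{equation}
x<X(q)\equiv8+1.2\ln(1.93/q)~.
\end{equation}
The product $d\,X^4=(d/q)(qX^4)$ increases with $y$. The first factor does so because $d$ and $q$ vanish at $y=0$ and $d'/q'=y^2$ increases. The second does so because $X>4.8$. It is thus enough to evaluate Eq.~\eqref{eq:amax} at the endpoints:
\begin{equation}
\begin{aligned}
y&=3.5:&q&=0.934,&d&=2.857,&X&=8.87,&\alpha&<0.86~,\\
y&=11:&q&=1.711,&d&=41.68,&X&=8.14,&\alpha&<8.9~.
\end{aligned}
\end{equation}
Hence $\alpha\geq1$ forces $D>D(3.5)=0.282$, and $\alpha\geq10$ forces $D>D(11)=0.579$.

Finally, with $z=m_\chi^2/T_v^2$, Eq.~\eqref{eq:close} reads $|4.156\times10^4-Dz^2|<28.8\,z/\sqrt\alpha$. Solving this with $D<1$ and the lower limits just found, we obtain
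\begin{equation}\label{eq:main}
13.7\leq\frac{m_\chi}{T_v}\leq21.0\quad(\alpha\geq1)~,\qquad\quad
14.1\leq\frac{m_\chi}{T_v}\leq16.7\quad(\alpha\geq10)~.
\end{equation}

The temperature $T_v$ is observable. For $\alpha\gg1$, the LISA Cosmology Working Group~\cite{CosWG} describes bubble collisions and highly relativistic fluid shells by a broken power law, which can be written as
\begin{equation}\label{eq:strong}
h^2\Omega_{\rm GW}=\frac{h^2\Omega_p}{\cosh^4\left[0.6\ln(f/f_p)\right]}~,\qquad
h^2\Omega_p=\frac{8.2\times10^{-7}}{b^2}\left(\frac{\alpha}{1+\alpha}\right)^2,\qquad f_p=0.11\,bH_{*,0}~,
\end{equation}
with $H_{*,0}=1.65\times10^{-5}~{\rm Hz}\,(T_{\rm reh}/100~{\rm GeV})$. The duration cancels in $f_p\sqrt{\Omega_p}$, leaving $T_v[\alpha/(1+\alpha)]^{3/4}$. A similar scaling was noted for scale-invariant models in Ref.~\cite{Chaudhuri}. For $\alpha\geq10$ and prompt reheating, Eq.~\eqref{eq:main} becomes
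\begin{equation}\label{eq:weigh}
m_\chi=(0.85\text{--}1.10)~{\rm TeV}\times\frac{f_p}{1~{\rm mHz}}\left(\frac{h^2\Omega_p}{10^{-12}}\right)^{1/2}.
\end{equation}
The range covers all of Eq.~\eqref{eq:hyp} and makes no use of the relic abundance. It does not include the uncertainty of the template.

To compare with the weaker transitions of Ref.~\cite{LCH}, we also use the sound-wave template of Ref.~\cite{CosWG} at unit wall velocity,
\begin{equation}\label{eq:sw}
h^2\Omega_{\rm sw}=1.15\times10^{-6}K_{\rm sw}^{3/2}\left(\frac{2.93}{b}\right)^2\frac{72\,\nu^3}{(1+35\nu^2)(1+\nu^4)}~,\qquad\nu=\frac{f}{0.404\,bH_{*,0}}~,
\end{equation}
where $K_{\rm sw}=0.6\,\kappa\alpha/(1+\alpha)$ and $\kappa=\alpha/(0.73+0.083\sqrt\alpha+\alpha)$. At $\alpha\gg1$ this is an extrapolation, and our conclusions rest on the weaker signal~\eqref{eq:strong}.

{\it Signal-to-noise ratio --}
For four years of data, the signal-to-noise ratio (SNR) is given by $\rho^2=\mathcal T_{\rm obs}\int df\,(\Omega_{\rm GW}/\Omega_n)^2$, and we take $\rho=10$ as the threshold. We convert the LISA sensitivity $S_n$ of Ref.~\cite{RCL} through $\Omega_n=4\pi^2f^3S_n/(3H_0^2)$. With $\varphi=f/{\rm mHz}\leq4$, it reduces within a few percent to
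\begin{equation}\label{eq:snr}
h^2\Omega_n=10^{-12}\left(0.150\,\varphi^3+\frac{17.8}{\varphi}+\frac{2.47}{\varphi^3}\right),\qquad
\rho^2\simeq8.75\times10^4\sum_{\varphi=\frac14,\frac12,1,2,4}\varphi\left(\frac{\Omega_{\rm GW}}{\Omega_n}\right)^2.
\end{equation}
The sum is the trapezoidal rule in $\ln f$, and other frequencies contribute negligibly. Astrophysical foregrounds are not included.

We now specify the family
\begin{equation}
0.5\leq m_\chi/{\rm TeV}\leq2~,\quad M_0=0.1\,m_\chi~,\quad\lambda_\chi=0.5~,\quad\kappa_s=10^{-6}~,\quad a_1=10~{\rm MeV}~,
\end{equation}
with $m_0^2$ fixed by $b=300$ and $\lambda_a$ by the relic abundance. Here $y=99$, $q=3.652$, $D=0.908$ and $T_v=0.0684\,m_\chi$. Three members are listed in Tables~\ref{tab:models} and~\ref{tab:results}.

The portal is large enough for a standard thermal history. The width $\Gamma(h\to ss)=\kappa_s^2v^2/(32\pi m_h)=5\times10^{-12}$~GeV equilibrates the two sectors before the transition, at $T\sim m_h$ where $H<4\times10^{-14}$~GeV. Afterwards $s$ decays through a mixing angle $\kappa_svv_s/|m_h^2-m_s^2|\gtrsim2\times10^{-5}$, at a rate above $100H$. Reheating is therefore prompt. Since $T_{\rm reh}>m_\chi/15$ is well above the freeze-out temperature $m_\chi/z_f$, with $z_f\simeq25$, the WIMPs return to equilibrium. This erases both the dilution and any production at the bubble walls~\cite{AVY}, as in Ref.~\cite{XieZhan}.

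Freeze-out proceeds through $\chi\chi\to ss$. Neglecting terms of order $m_s^2/m_\chi^2<1\%$, the contact and $\chi$-exchange graphs give
\begin{equation}
\mathcal A=2\lambda_a-\frac{4\lambda_ay}{1+y}\,\frac{1-w^2}{1-w^2\cos^2\vartheta}~,\qquad
\langle\sigma v\rangle\simeq\frac{(1.96\,\lambda_a)^2}{64\pi m_\chi^2}\left(1-\frac{7.0\,T}{m_\chi}\right),
\end{equation}
where $w$ and $\vartheta$ are the center-of-mass velocity and angle. The last factor averages to 0.86 over the freeze-out integral. Exchange of $s$ also produces a Yukawa attraction of strength $\alpha_Y=0.99\,\lambda_a/(4\pi)$. To first order it multiplies the rate by $1+(2\alpha_Y/v_{\rm rel})\arctan(m_\chi v_{\rm rel}/m_s)$. Averaging in the same way and exponentiating, we estimate the enhancement $\bar{\mathcal S}$ from
\begin{equation}
\ln\bar{\mathcal S}\simeq4\alpha_Y\sqrt{z_f}\int_0^\infty dt\,{\rm erfc}(t)\arctan\frac{2m_\chi t}{m_s\sqrt{z_f}}~,
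\end{equation}
which gives 1.17, 1.32 and 1.56 for the three scenarios. Equating the averaged rate to $2.2\times10^{-26}~{\rm cm^3/s}$~\cite{SDB} yields the couplings in Table~\ref{tab:models}. We expect them to be accurate to about 10\%. This uncertainty hardly affects the signal, because $T_v$ is independent of $\lambda_a$ and Eqs.~\eqref{eq:xstar} and~\eqref{eq:m0} can be solved for any nearby value.

Integrating out $s$ gives an effective Higgs portal of magnitude $\kappa_{\rm eff}=2\lambda_av_s^2\kappa_s/m_s^2$. With $f_N=0.30$, the nucleon cross section is~\cite{Cline}
\begin{equation}
\sigma_{\rm SI}=\frac{\kappa_{\rm eff}^2f_N^2m_N^4}{4\pi m_h^4m_\chi^2}=8.9\times10^{-45}~{\rm cm}^2\;\kappa_{\rm eff}^2\left(\frac{\rm TeV}{m_\chi}\right)^2.
\end{equation}
The present annihilation rate, with the Hulth\'en approximation to the Sommerfeld factor~\cite{Cassel}, is $(4\text{--}6)\times10^{-26}~{\rm cm^3/s}$. The dwarf-galaxy limits for hadronic final states at these masses are about $10^{-25}~{\rm cm^3/s}$ or weaker~\cite{Fermi}. We have not recast them for the cascade spectrum.

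\begin{table}
\centering
\caption{Parameters of three members of the family, from Eqs.~\eqref{eq:eta}, \eqref{eq:ms} and~\eqref{eq:m0}.}
\begin{tabular}{ccccccc}
\hline\hline
Scenario & $m_\chi$/GeV & $\lambda_a$ & $m_s$/GeV & $v_s$/GeV & $\eta$ & $m_0^2/{\rm GeV}^2$\\
\hline
I & 500 & 0.16 & 22 & 1244 & $5.92\times10^{-4}$ & 0.007\\
II & 1000 & 0.30 & 60 & 1817 & $2.08\times10^{-3}$ & 0.15\\
III & 2000 & 0.54 & 161 & 2708 & $6.74\times10^{-3}$ & $\simeq0$\\
\hline\hline
\end{tabular}
\label{tab:models}
\end{table}

\begin{table}
\centering
\caption{Predictions for the scenarios of Table~\ref{tab:models}. The SNRs $\rho$ and $\rho_{\rm sw}$ use Eqs.~\eqref{eq:strong} and~\eqref{eq:sw}. The last row is the loudest point of Ref.~\cite{LCH}, with $m_\chi=1887$~GeV, evaluated with the same sound-wave template and noise. Its other two points have $\rho_{\rm sw}<1$.}
\begin{tabular}{cccccccccc}
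\hline\hline
Scenario & $\sigma_{\rm SI}/{\rm cm}^2$ & $x_*$ & $T_*$/GeV & $\alpha$ & $\beta/H_*$ & $f_p$/mHz & $10^{12}h^2\Omega_p$ & $\rho$ & $\rho_{\rm sw}$\\
\hline
I & $3.8\times10^{-50}$ & 6.28 & 8.0 & 340 & 300 & 0.186 & 9.1 & 33 & 470\\
II & $2.7\times10^{-51}$ & 4.85 & 20.6 & 120 & 300 & 0.373 & 9.0 & 98 & 1300\\
III & $2.1\times10^{-52}$ & 2.94 & 68 & 16 & 300 & 0.756 & 8.1 & 210 & 2100\\
\hline
C~\cite{LCH} & $5.7\times10^{-48}$ & -- & 38.4 & 0.523 & 513 & -- & -- & -- & 26\\
\hline\hline
\end{tabular}
\label{tab:results}
\end{table}

Three consistency checks remain.

First, the transition does not occur earlier. The function $B_0^2$ is convex in $1/T^2$, because $G$ is convex in $x^2$, and it is decreasing at $T_*$. Thus $B_0>B_*$ at all higher temperatures. Where $\epsilon_1$ becomes appreciable we use the lower bound in Eq.~\eqref{eq:bracket}. In the least favorable scenario, III, it equals 196, 224 and 154 at $x=2$, 1 and 0.5. Smaller $x$ is irrelevant, since the phases are degenerate at $T\simeq0.3\,m_\chi$, where the thermal mass of $\chi$ adds $(\lambda_a+3\lambda_\chi)/12=0.17$ to $x^2\simeq0.11$.

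Second, $b\gg1$ and $d^2B/d(\ln T)^2<10^4\ll b^2$. Nucleation is therefore exponential in time and completes despite vacuum domination.

Third, the tadpole shifts $B$ by at most $2Ia_1^3/(\sqrt\eta\,\mu^2T_*)<0.3$ at first order. It removes the walls between $\pm v_s$ in a time of order $m_sv_s/a_1^3\lesssim10^{-2}/H_*$.

Table~\ref{tab:results} contains the resulting signals. In scenario~II, for example, the five ratios $\Omega_{\rm GW}/\Omega_n$ in Eq.~\eqref{eq:snr} are 0.035, 0.152, 0.227, 0.149 and 0.027, giving $\rho=98$. The SNR grows with $m_\chi$, because the peak moves toward the sensitive band at nearly constant height, so the whole family is above threshold. At a comparable WIMP mass, scenario~III exceeds the loudest point of Ref.~\cite{LCH} by a factor of 8 when each is given its appropriate template, and by 80 with a common one. The value $b=300$ is not special. Lowering $m_0$ from 0.38~GeV to zero in scenario~II raises $b$ to about 880 and still leaves $\rho\simeq38$.

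{\it Summary --}
In the secluded sector of the CP-symmetric singlet model, a strongly supercooled transition determines the WIMP mass. Nucleation forces the singlet mass term to be small, and it must take place while WIMPs are still present in the plasma. These two facts lead to the bound~\eqref{eq:main} and the mass formula~\eqref{eq:weigh}, with no assumption of scale invariance. Equations~\eqref{eq:xstar} and~\eqref{eq:m0} realize such transitions for every mass from 0.5 to 2~TeV, with the observed abundance, a cross section below the neutrino fog, and a signal within reach of LISA.

The bound~\eqref{eq:main} is established for the one-loop potential~\eqref{eq:Veff} in the range~\eqref{eq:hyp}, and we do not claim it in the presence of sizable cubic terms. The condition $\alpha\geq10$ is a hypothesis that the peak alone cannot verify. The relic abundances and SNRs are estimates, and foregrounds will lower the latter. The examples need $m_0^2$ at the percent level of its loop correction $\lambda_aM_0^2/(16\pi^2)$ or below, and they do not provide a first-order electroweak transition. Within these limits, a GW detection would tell gamma-ray searches where to look for a particle that underground experiments cannot see.

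\end{document}
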